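# The sharp threshold for spectral extremal graphs on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhai, Fang and Lin determined the $n$-vertex graph of Euler genus at most $\gamma$ with the largest spectral radius, for fixed $\gamma$ and sufficiently large $n$. They obtained its coarse structure for $n$ above a bound of order $\gamma^4$. We prove that their graph is the unique extremal graph as soon as $n\ge 2\gamma+(6+o(1))\sqrt{6\gamma}$, and that the constants $2$ and $6$ are both best possible. We also determine the maximum spectral radius up to an absolute additive constant for all $n$ and $\gamma$.

## 1. Introduction

Let $\mathcal G(n,\gamma)$ be the set of simple $n$-vertex graphs of Euler genus at most $\gamma$. Let $\operatorname{spex}(n,\gamma)$ be the largest adjacency spectral radius $\rho(G)$ in this set, and call the graphs attaining it *extremal*. We write $\vee$ for the join.

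### Previous results

Tait and Tobin [7] proved that $K_2\vee P_{n-2}$ is the unique extremal planar graph for large $n$. Liu, Ning and Wang [3] extended this to all $n\ge9$. For arbitrary $\gamma$, Hong [2] and Ellingham and Zha [1] proved, respectively,
$$\operatorname{spex}(n,\gamma)\le1+\sqrt{3n+6\gamma-8},\qquad \operatorname{spex}(n,\gamma)\le2+\sqrt{2n+8\gamma-6}.$$

The strongest results for positive genus are due to Zhai, Fang and Lin [8]. Their extremal graph is built as follows. Let $R_0$ be a triangle with its vertices listed as an ordered triple. Given $R_k$ with triple $(t_1,t_2,t_3)$, add a path $t_2z_1z_2t_3$ through two new vertices. This gives $R_{k+1}$, with triple $(z_1,z_2,t_1)$.

For $\gamma\ge5$ and $n\ge2\gamma+7$, join a new vertex $u_3$ to all of $R_{\gamma-1}$. Attach a pendant path of length $\lceil (n-2\gamma-4)/2\rceil$ at $u_3$, and one of length $\lfloor (n-2\gamma-4)/2\rfloor$ at the third vertex of the triple. Let $Z=Z_{n,\gamma}$ be the join of the resulting graph with an edge $u_1u_2$. The two main theorems of [8] give the following.

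* If $n\ge50(300+180\gamma+24\gamma^2)^2$, then every extremal graph is $K_2\vee P_{n-2}$ with $3\gamma$ edges added. In this range, for $\gamma\ge1$, the value $\operatorname{spex}(n,\gamma)$ is determined to within $0.05/n$.
* For fixed $\gamma\ge5$ and sufficiently large $n$, the unique extremal graph is $Z_{n,\gamma}$. No bound on $n$ is given. (Other graphs occur for $\gamma\le4$.)

### New results

Let $n_0(\gamma)$ be the least integer such that $Z_{n,\gamma}$ is the unique extremal graph for all $n\ge n_0(\gamma)$. Write
$$\tfrac12\big(7+\sqrt{1+24\gamma}\big)=s+\vartheta,\qquad s\in\mathbb Z,\quad 0\le\vartheta<1 .$$
Thus $\vartheta=0$ for the infinitely many integers $\gamma$ of the form $(s-3)(s-4)/6$.

**Theorem 1.** *As $\gamma\to\infty$,*
$$2\gamma+\big(6-\tfrac32\vartheta-o(1)\big)\sqrt{6\gamma}\ \le\ n_0(\gamma)\ \le\ 2\gamma+(6+o(1))\sqrt{6\gamma}.$$

The graph $Z_{n,\gamma}$ is $K_2\vee P_{n-2}$ with $3\gamma$ edges added, so both structural conclusions of [8] hold in this range. Using [8] for bounded $\gamma$, both hold whenever $n\ge2\gamma+15\sqrt\gamma+C$, where $C$ is an absolute constant. We do not compute $C$.

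**Theorem 2.** *For all $n\ge3$ and $\gamma\ge0$ we have $\operatorname{spex}(n,\gamma)=\Phi(n,\gamma)+O(1)$, with an absolute implied constant, where*
$$\Phi(n,\gamma)=\begin{cases}\sqrt{\,n+\gamma+\sqrt{(n-\gamma)^2+8\gamma^2}\,},& n\ge2\gamma,\\[2pt] \min\{n,\sqrt{6\gamma}\},& n<2\gamma.\end{cases}$$

At $n=2\gamma$, for example, the bounds of [1] and [2] are asymptotically too large by a factor $\sqrt2$. The next theorem shows that even the coarse structure requires $n$ to be at least linear in $\gamma$.

**Theorem 3.** *Fix $\varepsilon>0$. Let $\gamma\to\infty$ with $\varepsilon\gamma\le n\le(2-\varepsilon)\gamma$, and put $\nu=n/(6\gamma)$. Then*
$$-\vartheta-o(1)\le \operatorname{spex}(n,\gamma)-\sqrt{6\gamma}-\frac52-\max\Big\{9\nu,\frac{4\nu}{1-2\nu}\Big\}\le o(1).$$
*If moreover $\vartheta=0$, $n\le(5/3-\varepsilon)\gamma$ and $\gamma$ is large, then no extremal graph has two dominating vertices.*

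### Method

The Perron vector of an extremal graph either spreads over a near-clique (Section 4) or has a few dominant entries (Section 5). In the second case, a face count and a Schur complement force a copy of $K_{3,2\gamma+2}$ (Section 6). We then optimize among the graphs containing it, with estimates uniform in $\gamma$ (Section 7).

Locating heavy vertices through the equation $A^2x=\rho^2x$ follows [7]. The link with perfectly 1-factorable cubic graphs, Lemma 6, and the replacement idea in Section 7.4 come from [8, Section 7]. We include proofs of what we use.

## 2. Topological preliminaries

We write $d_U(v)$ for the number of neighbours of $v$ in $U$. We write $e(U)$ for the number of edges inside $U$, and $e(U,W)$ for the number between disjoint sets $U,W$. Put $z^\pm=\max\{\pm z,0\}$.

A graph $F$ with at least three vertices and Euler genus at most $\gamma$ satisfies
$$e(F)\le3(|F|-2+\gamma),\qquad\text{and}\qquad e(F)\le2(|F|-2+\gamma)\ \text{ if $F$ is bipartite}.\tag{1}$$
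A minimum Euler genus embedding of a connected graph is cellular, and Euler genus is additive over components and blocks [4, 5]. In particular, extremal graphs are connected. The Euler genus of $K_r$, for $r\ge3$, is $\lceil(r-3)(r-4)/6\rceil$ [6], so $K_s$ has Euler genus at most $\gamma$. We also use the standard bounds $\rho(F)^2\le2e(F)$, and $\rho(F)^2\le e(F)$ for bipartite $F$.

**Lemma 4.** *Let $G\in\mathcal G(n,\gamma)$ be connected, with $n\ge3$. For $U\subseteq V(G)$ put $w(U)=2(n-2+\gamma)-e(U,\overline U)$. Then*
$$\sum_{v\notin U}\big(d_{\overline U}(v)-d_U(v)\big)^+\le3w(U).$$

*Proof.* Take a cellular embedding of Euler genus at most $\gamma$. Call a corner of a face *free* if its three consecutive vertices lie outside $U$. A vertex $v\notin U$ has at least $d_{\overline U}(v)-d_U(v)$ free corners.

Consider a facial walk of length $\ell$, with $c$ free corners and $2j$ steps between $U$ and $\overline U$. Since $\ell\ge\max\{3,2j\}$, we have $\ell-2-j\ge0$. If $j=0$, then $c\le\ell\le3(\ell-2)$. If $j,c\ge1$, then $c\le\ell-2j-1\le\ell-2-j$. So $c\le3(\ell-2-j)$ in every case. Summed over all faces, $\ell-2$ gives at most $2(n-2+\gamma)$ and $j$ gives $e(U,\overline U)$. ∎

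A *perfect cubic graph* is a simple cubic graph, properly edge-coloured with $1,2,3$, in which any two colours form a Hamilton cycle. Let $Q$ be one, with vertex set $T$ of size $M:=2\gamma+2$. A *model* is a graph obtained as follows.

1. Delete from $Q$ one edge $e_i$ of each colour $i$.
2. Subdivide any of the remaining edges of colour 3, any number of times. Attach a pendant path, possibly of length zero, at each end of $e_3$. Let $P$ be the set of new vertices.
3. Add a triangle $u_1u_2u_3$. Join $u_1$ and $u_2$ to $T\cup P$, and join $u_3$ to $T$.

**Lemma 5.** *Let $\gamma\ge1$. Every model has Euler genus at most $\gamma$. Conversely, suppose $G\in\mathcal G(n,\gamma)$ has two dominating vertices $u_1,u_2$, and a third vertex $u_3$ with exactly $M$ other neighbours. Then $G$ is a spanning subgraph of a model.*

*Proof.* For each edge $vv'$ of $Q$ of colour $k$, take a quadrilateral $u_ivu_jv'$, where $\{i,j,k\}=\{1,2,3\}$. Each edge of $K_{3,M}$ lies in two quadrilaterals, and the link of each vertex is a single cycle. So the quadrilaterals form a closed surface, of Euler characteristic $3-M/2=2-\gamma$. Draw $u_iu_j$ in the face of $e_k$, and draw the pendant paths on the two sides of $u_1u_2$. Draw every other edge of $Q$, subdivided or not, in its own face. This embeds the model.

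Conversely, let $T$ be the set of those $M$ neighbours. The $K_{3,M}$ between $\{u_1,u_2,u_3\}$ and $T$ attains equality in (1). In an embedding of $G$ it is therefore cellular, with all faces of the form $u_ivu_jv'$. For each such face put an edge $vv'$ of colour $k$ in $Q$. The rotations at $T$ show that $Q$ is cubic and properly coloured. The rotations at the $u_i$ show that any two colours form a Hamilton cycle. As $M>2$, the graph $Q$ is simple.

All remaining vertices lie in faces of colour 3. In such a face, the paths from $u_1$ to $u_2$ of length at most two are linearly ordered, and any further edge joins the middle vertices of consecutive paths. Every other face contains at most one diagonal. Let $e_k$ correspond to the face containing $u_iu_j$. The claim follows. ∎

A *core* is a graph $Q-v$, where $Q$ is a perfect cubic graph of any order. Its three vertices of degree two are its *terminals*. A *terminal edge* joins two terminals.

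**Lemma 6** ([8]). *A core $S$ with $|S|\ge5$ has at most one terminal edge. If $t_1t_2$ is one, then $S-t_1-t_2$ is a core. Its terminals are $t_3$ and the other neighbours $t_1',t_2'$ of $t_1,t_2$. Conversely, joining two terminals of a core by a new path with two inner vertices gives a core.*

*Proof.* If two triangles of $Q$ share an edge, their other four edges form a two-coloured cycle, so $|Q|=4$. This gives the first assertion. It also shows that the three outside neighbours of a triangle are distinct when $|Q|>4$.

The edges leaving a triangle have distinct colours, and each two-coloured cycle passes through its three vertices consecutively. Hence contracting a triangle, or expanding a vertex to a triangle, preserves perfection. These are the two stated operations. ∎

Call a model *starred* if no edge is subdivided and $e_i=vv_i$ for a common vertex $v$. Put $R=Q-v$. A starred model is the join of $u_1u_2$ with a graph obtained from $u_3\vee R$ by attaching two paths. One has length $l_1\ge1$, hangs at $u_3$ and begins with $v$. The other has length $l_2\ge0$ and hangs at $v_3$. By Lemma 6 every $R_k$ is a core, so $Z$ is a starred model.

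## 3. A quadratic form and the competing graphs

Let $F$ be a graph, $U\subset V(F)$, $J=F-U$ and $\rho>\rho(J)$. Put $\Gamma_J=(\rho I-A_J)^{-1}=\sum_{j\ge0}\rho^{-j-1}A_J^j$. This matrix is positive definite and entrywise nonnegative.

For $y\in\mathbb R^U$ and $v\in V(J)$, let $b_v$ be the sum of $y$ over the neighbours of $v$ in $U$. Completing the square gives
$$\Psi_F(y):=\max_{z|_U=y}z^{\mathsf T}(A_F-\rho I)z=y^{\mathsf T}(A_{F[U]}-\rho I)y+b^{\mathsf T}\Gamma_Jb .$$
If $\rho\ge\rho(F)$, then $\Psi_F\le0$. If $\rho=\rho(F)$, then $\Psi_F$ vanishes on the restriction of a Perron vector.

Now let $U=\{u_1,u_2,u_3\}$ and $\rho>3$. For $v\in V(J)$ put
$$a_v=d_U(v),\qquad \delta_v=d_J(v)-a_v,\qquad h_v=\frac{b_v}{\rho-a_v},\qquad r_v=\sum_{v'\in N_J(v)}h_{v'}-a_vh_v .$$
Then $r=b-(\rho I-A_J)h$, so the maximizing vector on $J$ is $h+\Gamma_Jr$. Expanding gives
$$b^{\mathsf T}\Gamma_Jb=\sum_vb_vh_v+\sum_v\delta_vh_v^2-\mathcal E+r^{\mathsf T}\Gamma_Jr,\qquad \mathcal E=\sum_{vv'\in E(J)}(h_v-h_{v'})^2 .\tag{2}$$

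Set $N=n-3-M$ and
$$p=y_1+y_2+y_3,\qquad q=y_1+y_2,\qquad\lambda=\frac p{\rho-3},\qquad\mu=\frac q{\rho-2},$$
$$f(y)=p^2-(\rho+1)\|y\|^2+Mp\lambda+Nq\mu .$$
In a model, $h=\lambda$ on $T$ and $h=\mu$ on $P$. For $Z$, identity (2) gives
$$\Psi_Z(y)=f(y)-4\lambda^2-2\mu^2-2(\lambda-\mu)^2+r^{\mathsf T}\Gamma_Jr,\tag{3}$$
where $r$ has $O(1)$ nonzero entries. For $y\ge0$ we have $0\le\mu\le\lambda$. Consequently
$$f(y)\le6\lambda^2\qquad\text{whenever }y\ge0\text{ and }\rho\ge\rho(Z).\tag{4}$$

For $\alpha,\beta\ge0$, let $\Lambda(\alpha,\beta)$ be the largest eigenvalue of the form $\alpha p^2+\beta q^2$. It is the larger root of $\Lambda^2-(3\alpha+2\beta)\Lambda+2\alpha\beta$, and it is homogeneous and Lipschitz. For $n\ge2\gamma$ we have $\Lambda(2\gamma,n-2\gamma)=\Phi^2$. Testing on $(1,1,1)$ gives $\Lambda\ge3\alpha+\frac43\beta$.

**Lemma 7.** *As $\gamma\to\infty$, we have $\rho(Z)=\Phi(n,\gamma)+O(1)$ uniformly in $n\ge2\gamma+7$. If $n=2\gamma+c\sqrt{6\gamma}$ with $c$ bounded, then*
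$$\rho(Z)=\sqrt{6\gamma}+\tfrac52+\tfrac23c+o(1).$$

*Proof.* Take $\rho=\rho(Z)$, which has order $\sqrt n$. The largest eigenvalue of $\Psi_Z$ is zero, so (3) gives
$$\rho+1=\Lambda\Big(1+\frac M{\rho-3},\ \frac N{\rho-2}\Big)+O(\rho^{-2}).$$
Multiplying by $\rho$ gives $\rho^2=\Phi^2+O(\rho)$. For bounded $c$, use $\Lambda=3\alpha+\frac43\beta+O(\beta^2/\alpha)$ to obtain $(\rho-2-\frac43c+o(1))(\rho-3)=6\gamma+6$. ∎

**Lemma 8.** *Let $\gamma\to\infty$ and $n/(6\gamma)\to\nu\in(0,\frac13]$. Then*
$$\operatorname{spex}(n,\gamma)\ge\sqrt{6\gamma}+\frac52-\vartheta+\max\Big\{9\nu,\frac{4\nu}{1-2\nu}\Big\}-o(1).$$

*Proof.* We have $s-1=\sqrt{6\gamma}+\frac52-\vartheta+o(1)$ and $n\sim\nu s^2$. Join $n-s$ new vertices to both ends of one edge of $K_s$. This does not increase the genus. The spectral radius satisfies $\rho\ge s-1$ and
$$\rho-1=\frac{2(s-2)}{\rho-s+3}+\frac{2(n-s)}\rho .$$
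Hence $\rho-s=O(1)$, and then $\rho=s-1+4\nu/(1-2\nu)+o(1)$. This suffices if $\nu=\frac13$.

If $\nu<\frac13$, note that a minimum genus embedding of $K_s$ has $(\frac13+o(1))s^2>n$ faces. Insert a vertex of degree three in each of $n-s$ faces. The vector equal to $1$ on $K_s$ and $3/s$ elsewhere has Rayleigh quotient $s-1+9\nu+o(1)$. ∎

## 4. The dense phase

Let $G\in\mathcal G(n,\gamma)$ be connected, with adjacency matrix $A$, spectral radius $\rho$ and Perron vector $x$. We call the entries of $x$ *weights*, and list them as $x_1\ge x_2\ge\cdots$, at vertices $u_1,u_2,\dots$.

By (1), any set of edges covering $j$ vertices has size at most $3j+3\gamma$. Apply the deficiency form of Hall's theorem, matching edges to three copies of each vertex. It splits $G$ into edge-disjoint graphs $G'$ and $G''$, where $e(G')\le3\gamma$ and $G''$ has an orientation with outdegrees at most three. Write $A=A'+A''$ accordingly. Since $\rho\sum_vx_v=\sum_vd(v)x_v$, we have
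$$x^{\mathsf T}A''x\le6x_1\sum_vx_v,\qquad\sum_vx_v\le\frac{2e(G)x_1}\rho,\qquad\rho(G')\le\sqrt{6\gamma}.\tag{5}$$

**Proposition 9.** *Let $\gamma\to\infty$, $n/(6\gamma)\to\nu\in(0,\frac13]$, $\rho\ge\sqrt{6\gamma}$ and $\|x\|=1$. If $\nu=\frac13$, assume also that $x_1\to0$. Put $q=\sqrt\rho\,(x_1+x_2)$. Then*
$$\rho\le\sqrt{6\gamma}+\tfrac52+\nu\max\{q,3\}^2-\tfrac12(q-2)^2+o(1).\tag{6}$$
*In particular, $\rho\le\sqrt{6\gamma}+\frac52+\max\{9\nu,\frac{4\nu}{1-2\nu}\}+o(1)$. If $G$ has two dominating vertices, then $q\ge2/(1-2\nu)-o(1)$.*

*Proof.* The quantities $n$, $\gamma$ and $e(G)$ all have order $\rho^2$.

**Step 1: $\rho x_1^2$ is bounded.** Suppose that $\rho x_1^2\to\infty$ along a subsequence. Put $\delta=(\rho x_1^2)^{-1/4}$ and $B=\{v:x_v\ge\delta x_1\}$, so that $|B|=o(\rho)$. From $\rho^2x_1=(A^2x)_{u_1}\le\sum_vd(v)x_v$ we get
$$\rho^2\le\sum_{v\in B}d(v)+o(\rho^2).$$

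Let $K$ be any set of $O(\rho)$ vertices. The graph $G[K\setminus B]$ has Euler genus at least $e(K)/3-o(\rho^2)$. It is vertex-disjoint from the bipartite graph between $B$ and $\overline{B\cup K}$. Only $o(\rho^2)$ edges join $B$ to $B\cup K$. Additivity of genus and (1) therefore give
$$\rho^2\le2n+2\gamma-\tfrac23e(K)+o(\rho^2).\tag{7}$$
If $\nu<\frac13$, this contradicts $\rho^2\ge6\gamma$.

If $\nu=\frac13$, then $x^{\mathsf T}A'x=(1-o(1))\rho$ by (5). Take $K=\{v:x_v^2\ge1/(8\rho)\}$. The edges of $G'$ outside $K$ contribute at most $6\gamma/(8\rho)\le\rho/8$ to $x^{\mathsf T}A'x$. Those leaving $K$ form a bipartite graph, and contribute at most $\sqrt{3\gamma}\le\rho/\sqrt2$. Hence $\sqrt{2e(K)}\ge\rho/7$, and (7) again gives a contradiction.

**Step 2: a near-clique.** By (5) we now have $\rho=\sqrt{6\gamma}+O(1)$, so $n\sim\nu\rho^2$. Rescale so that $\|x\|^2=\rho$. Then $q=x_1+x_2$, all weights are at most a constant $C$, and $\sum_vx_v=O(\rho)$. By (5), the Frobenius norm satisfies
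$$\|A'-xx^{\mathsf T}\|_F^2=2e(G')-2x^{\mathsf T}A'x+\rho^2=O(\rho).\tag{8}$$
In particular, $\sum_{v,v'}\operatorname{dist}(x_vx_{v'},\{0,1\})^2=O(\rho)$.

The pairs with both weights below $\frac12$ show that such vertices have total squared weight $O(\sqrt\rho)$. The pairs with both weights in $[\frac12,1-\rho^{-1/4}]$, or both at least $1+\rho^{-1/4}$, show that there are $O(\rho^{3/4})$ vertices of these two kinds. Hence $K_0=\{v:|x_v-1|<\rho^{-1/4}\}$ has $(1+o(1))\rho$ elements.

Fix a small $\epsilon>0$ with $8C\epsilon\le1$, and put
$$K=\{v:x_v\ge\epsilon\},\qquad L=\overline K,\qquad S=\{v\in K:|x_v-1|\ge\epsilon\}.$$
The pairs with $v'\in K_0$ show that $\|x_L\|^2=O(1)$ and $|S|=O(\epsilon^{-2})$. Thus $|K|=(1+o(1))\rho$.

By (8), $G'$ has $O(\rho)$ edges in $L$. They contribute $O(\sqrt\rho)$ to $x_L^{\mathsf T}A_Lx_L$, while $G''$ contributes at most $6\epsilon\sum_vx_v$. So $x_L^{\mathsf T}A_Lx_L=O(\epsilon\rho)+o(\rho)$.

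**Step 3: counting.** For $v\in L$, let $b_v$ be the total weight of its neighbours in $K$. The eigenvalue equations give $x_K^{\mathsf T}A_Kx_K=\rho\|x_K\|^2-\sum_Lx_vb_v$. Hence
$$\rho^2=2e(K)-\|A_K-x_Kx_K^{\mathsf T}\|_F^2+2\sum_Lx_vb_v+\|x_L\|^4 .$$
The diagonal contributes at least $(1-o(1))\rho$ to the squared Frobenius norm. Since $x_2\ge1-o(1)$, the entries between $\{u_1,u_2\}$ and the rest of $K_0$ contribute at least
$$2\rho\big((x_1-1)^2+(x_2-1)^2\big)-o(\rho)\ge\rho(q-2)^2-o(\rho).$$
Also $\rho x_v=b_v+(A_Lx_L)_v$, which gives $\sum_Lx_vb_v\le\rho^{-1}\sum_Lb_v^2+x_L^{\mathsf T}A_Lx_L$. With $g=3(|K|-2+\gamma)-e(K)\ge0$, we obtain
$$\rho^2\le6\gamma+5\rho-\rho(q-2)^2-2g+\frac2\rho\sum_Lb_v^2+O(\epsilon\rho)+o(\rho).\tag{9}$$
We bound $\frac2\rho\sum_Lb_v^2$ by splitting $L$ into three classes.

* *Vertices with $d_K(v)\ge4$.* By (1), $\sum_L(d_K(v)-3)^+\le g$. Since $b_v\le\epsilon\rho$ and $b_v\le4C(d_K(v)-3)$, these vertices contribute at most $8C\epsilon g\le g$.

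* *Vertices with $d_K(v)=3$ and a neighbour in $S$.* Let $L_u$ be the set of those adjacent to a given $u\in S$. Embed the graph consisting of $G[K]$ and all edges between $K$ and $L_u$. It has $g$ fewer edges than (1) allows. At least $|L_u|-|K|$ consecutive pairs of neighbours of $u$ lie in $L_u$. Each such pair can be joined by a new edge drawn through its corner at $u$, so $|L_u|\le|K|+g$. This class therefore contributes $O(|S|(|K|+g)/\rho)=o(\rho+g)$.

* *All other vertices.* These have $b_v\le\max\{q,3+3\epsilon\}$.

So (9) gives
$$\rho^2\le6\gamma+\rho\big(5-(q-2)^2+2\nu\max\{q,3\}^2+O(\epsilon)+o(1)\big).$$
Letting $\epsilon\to0$ proves (6). The maximum of $\nu q^2-\frac12(q-2)^2$ is $4\nu/(1-2\nu)$, which gives the next assertion.

Finally, dominating vertices have the largest weight. If $u_1$ and $u_2$ are dominating, every other vertex has weight at least $q/\rho$. The equation at $u_1$ then gives $q/2\ge1+\nu q-o(1)$. ∎

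## 5. Three hubs

Throughout Sections 5–7, fix $\varepsilon>0$ and a sequence of extremal graphs $G$ with
$$\gamma\to\infty,\qquad n\ge2\gamma+(6+\varepsilon)\sqrt{6\gamma}.$$
We show that $G\cong Z$ along a subsequence. Applied to a sequence of counterexamples, this proves the upper bound in Theorem 1. We pass to subsequences freely.

Write $\rho=\rho(G)\ge\rho(Z)$, and let $x$ be the Perron vector. Both $\rho^2$ and $e(G)$ have order $n$. From now on $p,q,\lambda,\mu$ and the forms of Section 3 are evaluated at $y=x|_U$, unless stated otherwise.

**Lemma 10.** *There are a scaling of $x$ and a set $U=\{u_1,u_2,u_3\}$, with weights $1=x_1\ge x_2\ge x_3$, such that:*

1. *$x_2\to1$ and $w(U)=o(\gamma)$;*
2. *$\zeta:=x_3-\mu\ge\gamma/\rho^2$;*
3. *$x_3$ converges, and if its limit is $1$ then $\rho\sim\sqrt{6\gamma}$.*

*Proof.* Start with $\|x\|=1$ and $x_1\ge x_2\ge\cdots$. We may assume that $2\gamma/n\to\tau\in[0,1]$, that $\rho^2/n\to\phi$, and that $x_i\to\xi_i$ for every $i$. By Lemma 7,
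$$\phi\ge\Lambda(\tau,1-\tau)\ge3\tau+\tfrac43(1-\tau).$$

Suppose that $\xi_1=0$. Then (5) gives $\phi\le3\tau$, so $\tau=1$. Since $Z_{n,\gamma}\subset Z_{n+1,\gamma}$, Lemma 7 gives $\rho\ge\sqrt{6\gamma}+\frac{13}2+\frac23\varepsilon-o(1)$. This contradicts Proposition 9 with $\nu=\frac13$. Hence $\xi_1>0$.

Let $x^{(j)}$ agree with $x$ on $u_1,\dots,u_j$ and vanish elsewhere. The row sums of $A^2$ are at most $2e(G)$, so for $i\le j$,
$$\rho^2\|x^{(i)}\|^2=(x^{(i)})^{\mathsf T}A^2x\le\|Ax^{(j)}\|^2+2i\,e(G)\,x_{j+1}.\tag{10}$$
Put $c_v=(d_{\{u_1,\dots,u_j\}}(v)-2)^+$. The bipartite bound in (1) gives $\sum_vc_v\le2\gamma+O_j(1)$. By Cauchy–Schwarz,
$$(Ax^{(j)})_v^2\le q^2+c_v\big(2qx_3+x_3^2+\dots+x_j^2\big).$$
Divide (10) by $n$, and let $n$, then $j$, then $i$ tend to infinity, using $x_{j+1}\le j^{-1/2}$. With $\bar q=\xi_1+\xi_2$ and $\xi_*^2=\sum_{i\ge3}\xi_i^2$, we get
$$\phi\|\xi\|^2\le\bar q^2+\tau(2\bar q\xi_3+\xi_*^2)\le\tau(\bar q+\xi_*)^2+(1-\tau)\bar q^2\le\Lambda(\tau,1-\tau)\|\xi\|^2 .$$
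So equality holds throughout. Thus $\phi=\Lambda(\tau,1-\tau)$, $\tau\xi_3=\tau\xi_*$, and $(\xi_1,\xi_2,\xi_*)$ is an eigenvector of the form:
$$\phi\xi_1=\phi\xi_2=\tau(\bar q+\xi_*)+(1-\tau)\bar q,\qquad\phi\xi_*=\tau(\bar q+\xi_*).$$
It follows that $\xi_1=\xi_2$ and $\xi_4=0$. Moreover, $\xi_3=0$ exactly when $\tau=0$, and $\xi_3=\xi_1$ exactly when $\tau=1$. Rescale so that $x_1=1$.

**Case $\tau>0$.** Let $U=\{u_1,u_2,u_3\}$. By (1), $U$ has $M-k$ common neighbours for some $k\ge0$. Let $n_1$ be the number of vertices outside $U$ with at most one neighbour in $U$. Then (10) with $i=j=3$ gives
$$Mp^2+Nq^2-o(n)\le\|Ax^{(3)}\|^2\le Mp^2+Nq^2-k(p^2-q^2)-n_1(q^2-1)+O(1).$$
Hence $w(U)\le k+2n_1=o(n)=o(\gamma)$.

**Case $\tau=0$.** Let $d$ be the number of non-edges meeting $\{u_1,u_2\}$. Now (10) with $i=j=2$ gives $d=o(n)$. Put $H=G-u_1-u_2$ and $\beta_v=d_H(v)-2$. Lemma 4 and (1) give
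$$\sum\beta_v^+\le6\gamma+3d,\qquad\sum\beta_v=6\gamma-2+2d-2g\quad\text{for some }g\ge0 .$$
Deleting $o(n)$ edges makes the maximum degree of $H$ at most two, so $\rho(H)=o(\rho)$. The graph $H^*=Z-u_1-u_2$ also has $\rho(H^*)=o(\rho)$. Its corresponding vector $\beta^*$ satisfies $\sum\beta^*_v=6\gamma-2$ and $\|\beta^*\|^2\ge4\gamma^2$.

Use $\Psi$ with the two marked vertices $u_1,u_2$. Since $0\le b\le q\mathbf 1$ and $\Gamma_H\mathbf 1\ge\rho^{-1}\mathbf 1$,
$$b^{\mathsf T}\Gamma_Hb\le q^2\,\mathbf 1^{\mathsf T}\Gamma_H\mathbf 1-\frac q\rho\sum_v(q-b_v).$$
The absence of the edge $u_1u_2$ would cost a further $2x_1x_2$. So $\Psi_G=0\ge\Psi_Z$ implies
$$q^2\big(\mathbf 1^{\mathsf T}\Gamma_H\mathbf 1-\mathbf 1^{\mathsf T}\Gamma_{H^*}\mathbf 1\big)\ge d/\rho .$$
From $(\rho-2)\mathbf 1=(\rho I-A_H)\mathbf 1+\beta$ we get
$$(\rho-2)^2\,\mathbf 1^{\mathsf T}\Gamma_H\mathbf 1=(n-2)(\rho-2)+\sum\beta_v+\beta^{\mathsf T}\Gamma_H\beta ,$$
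and likewise for $H^*$. All eigenvalues of $\Gamma_H$ and $\Gamma_{H^*}$ are $(1+o(1))/\rho$. Therefore $(1+o(1))\|\beta\|^2\ge4\gamma^2+2g\rho+\rho^2d/5$. As $\|\beta^-\|^2\le2\sum\beta_v^-\le2(d+2+2g)$, it follows that
$$(1+o(1))\|\beta^+\|^2\ge4\gamma^2+\rho^2d/5 .\tag{11}$$
Since $\|\beta^+\|\le6\gamma+3d$ and $d=o(\rho^2)$, this forces $d=O(\gamma^2/\rho^2)=o(\gamma)$.

Let $S$ consist of the $\lceil\gamma^{1/3}\rceil$ vertices of largest degree in $H$. Applying (1) to the edges leaving $S\cup\{u_1,u_2\}$ gives
$$\sum_{v\in S}d_H(v)\le2\gamma+d+(|S|+2)^2=(2+o(1))\gamma .$$
Outside $S$ we have $\beta_v^+\le(6\gamma+3d)/|S|=o(\gamma)$. Hence the maximum degree $\Delta$ of $H$ satisfies
$$\Delta\le(2+o(1))\gamma,\qquad \|\beta^+\|^2\le2\gamma\Delta+o(\gamma^2).$$
Comparison with (11) gives $\Delta\sim2\gamma$ and $\rho^2d=o(\gamma^2)$. Redefine $u_3$ to be a vertex of degree $\Delta$ in $H$. Its weight still tends to zero, and $w(U)\le2\gamma+2+d-\Delta=o(\gamma)$.

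We have proved assertions 1 and 3 in both cases. We have also shown that either $\rho=o(\gamma)$, or $u_3$ is adjacent to both $u_1$ and $u_2$.

The set $U$ has at least $M-w(U)\sim2\gamma$ common neighbours, each of weight at least $q/\rho$. They contribute at least $(4-o(1))\gamma/\rho^2$ to $x_3$. If $\rho=o(\gamma)$, then $\mu=o(\gamma/\rho^2)$. Otherwise $u_1$ and $u_2$ contribute a further $q/\rho=\mu-O(\rho^{-2})$. Either way assertion 2 follows. ∎

Since $\rho^2\zeta\to\infty$, we have
$$\mu\sim\frac2\rho,\qquad\lambda\le\frac3{\rho-3},\qquad\lambda-\mu=\frac{\zeta+2\mu}{\rho-3}=o(\zeta).\tag{12}$$

## 6. The extremal graph is a model

**Proposition 11.** *$G$ is a model, with the vertices $u_1,u_2,u_3$ of Lemma 10.*

*Proof.* Use the notation of (2) with $J=G-U$. Let $T$ be the common neighbourhood of $U$, and put $k=M-|T|\ge0$. Let $D$ be the set of vertices of $J$ not adjacent to both $u_1$ and $u_2$. Then
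$$w:=w(U)=k+\sum_{v\in D}(2-a_v).$$
Lemma 4 and (1) give
$$\sum\delta_v^+\le3w,\qquad\sum\delta_v=2e(G)-2e(U)-3\sum a_v\le3w-2e(U).\tag{13}$$
Deleting at most $3w$ edges makes $J$ subcubic. So $\rho(J)=o(\rho)$ and $\|\Gamma_J\|\le2/\rho$.

For $v\in D$ put $\omega_v=q\mu-b_vh_v$. If $a_v=2$, then $\omega_v=(\rho-2)(\mu^2-h_v^2)\ge0$. If $a_v\le1$, then $\omega_v\ge(3-o(1))/\rho$. In both cases $0\le\mu^2-h_v^2=O(\omega_v/\rho)$. Also
$$\sum_vb_vh_v=Mp\lambda+Nq\mu-k(p\lambda-q\mu)-\sum_D\omega_v .\tag{14}$$

We next bound the other terms of (2). Write $r_v=\delta_vh_v+\sum_{v'\in N_J(v)}(h_{v'}-h_v)$. If $\delta_v\le0$, then $d_J(v)\le3$ and
$$r_v^2\le6\delta_v^-h_v^2+6\sum_{v'\in N_J(v)}(h_{v'}-h_v)^2 .$$
If $\delta_v\ge1$, then $|r_v|\le\lambda d_J(v)\le4\lambda\delta_v$. Thus
$$\|r\|^2\le6\sum\delta_v^-h_v^2+12\mathcal E+144\lambda^2w^2 .$$
Outside $D$ we have $h_v\ge\mu$, and on $D$ we have $\delta_v^-\le2$. It follows that
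$$\begin{aligned}\sum\delta_vh_v^2-\mathcal E+r^{\mathsf T}\Gamma_Jr&\le\lambda^2\sum\delta_v^+-\Big(1-\frac{12}\rho\Big)\mu^2\sum\delta_v^-+o(1)\sum_D\omega_v+O(w^2\rho^{-3})\\&\le3w\lambda^2-2e(U)\mu^2+o(1)\sum_D\omega_v+O\big((w^2+1)\rho^{-3}\big).\end{aligned}\tag{15}$$
The second line uses both parts of (13).

By Lemma 10, $w^2\rho^{-3}=o(w\zeta/\rho)$. The part $\sum_D(2-a_v)$ of $w$ therefore contributes only $o(1)\sum_D\omega_v$ to (15). For the part $k$, (12) gives
$$p\lambda-q\mu-3\lambda^2=\zeta(\lambda+\mu)-(\lambda-\mu)(3\lambda+\mu)\ge(4-o(1))\zeta/\rho .$$
A missing edge $u_iu_j$ costs $2x_ix_j$ in $\Psi_G$, and $x_ix_j-\mu^2\ge\zeta/2$. Substituting (14) and (15) into $\Psi_G=0$, we obtain
$$\big(k+3-e(U)\big)\frac\zeta\rho+(1-o(1))\sum_D\omega_v\le f(x|_U)-6\mu^2+O(\rho^{-3}).\tag{16}$$

By (4) and (12), the right side is at most $6(\lambda^2-\mu^2)+O(\rho^{-3})=o(\zeta/\rho)$. Hence $k=0$ and $e(U)=3$, and every $v\in D$ has $\omega_v=o(1/\rho)$. Inequality (16) also shows that $f(x|_U)\ge0$.

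Suppose that $D$ contains a vertex $v$. Then $a_v=2$ and $\omega_v\ge(q^2-(x_1+x_3)^2)/(\rho-2)$, so $x_3\to1$. Thus $\rho\sim\sqrt{6\gamma}$ and $\lambda\sim3/\rho$. Our assumption on $n$ then gives $N\mu\ge12-o(1)$. By (16),
$$(4-o(1))\frac{x_2-x_3}\rho\le\frac{30+o(1)}{\rho^2},$$
so $x_2-x_3\le8/\rho$. Take $y=(x_1,\ x_2+1/\rho,\ x_3-1/\rho)$. This leaves $p$ and $\lambda$ unchanged, while
$$f(y)-f(x|_U)\ge\frac2\rho\Big(N\mu-(\rho+1)\big(x_2-x_3+\tfrac1\rho\big)\Big)\ge\frac{6-o(1)}\rho .$$
This contradicts (4). So $D=\varnothing$. By Lemma 5, $G$ is a spanning subgraph of a model, and by extremality it equals that model. ∎

## 7. The best model

Put $\eta=1-\mu/\lambda$. By (12), $\eta(\rho-1)=2+\zeta/\lambda$. Since also $q/p\ge\frac23$,
$$2/\rho<\eta\le\tfrac13+o(1).\tag{17}$$
In every model, $J$ has maximum degree at most three.

### 7.1 Tails

A *tail* of length $l\ge0$ is a pendant path of that length in the graph left after deleting $u_1,u_2$. Its *root* is the vertex at which it hangs.

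Fix the weights of $u_1,u_2$, and fix the weight $\mu+z_0$ of the root. Give the tail vertices weights $\mu+z_1,\dots,\mu+z_l$. The terms of the form $A-\rho I$ that involve tail vertices sum to
$$lq\mu+2\mu(z_0-z_l)-\rho\sum_{i=1}^lz_i^2+2\sum_{i=1}^lz_{i-1}z_i .$$
Define $\pi_{-1}=0$, $\pi_0=1$ and $\pi_{l+1}=\rho\pi_l-\pi_{l-1}$. The $(1,1)$ and $(1,l)$ entries of $\Gamma_{P_l}$ are $\pi_{l-1}/\pi_l$ and $1/\pi_l$. So the maximum over $z_1,\dots,z_l$ is $lq\mu+g_l(z_0)$, where
$$g_l(z)=\frac{\pi_{l-1}}{\pi_l}(z^2+\mu^2)+2\mu z\Big(1-\frac1{\pi_l}\Big).$$
Since $\pi_l^2-\pi_{l-1}\pi_{l+1}=1$,
$$g_{l+1}(z)-g_l(z)=\frac{z^2+\mu^2+2\mu z(\pi_{l+1}-\pi_l)}{\pi_l\pi_{l+1}} .$$
This is positive for $z\ge0$ and strictly increasing for $z\ge-\mu$. The Perron vector attains the maximum on each tail of $G$, so we have two facts.

* **(T1)** If a tail of $G$ has a root of weight at least $\mu$, then lengthening it by $j$ vertices increases $\Psi$ by at least $jq\mu$.
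* **(T2)** Suppose two disjoint tails of $G$ can be exchanged within $\mathcal G(n,\gamma)$. Then a strictly heavier root cannot carry a strictly shorter tail.

### 7.2 The model is starred

For a model $F$ of any order, put $E(F)=\lambda^{-2}\big(b^{\mathsf T}\Gamma_Jb-\sum b_vh_v\big)$. For models of order $n$ we have $\Psi_F=f+\lambda^2E(F)$. Hence $E(G)\ge E(Z)$.

We first remove the effect of short pendant paths. Let $v$ be an end of $e_3$ in $G$. If $v$ does not meet both $e_1$ and $e_2$, it has a neighbour in $J$. Then $\rho x_v\ge p+q/\rho$, so $\rho(x_v-\mu)\ge\zeta-2\mu/\rho>0$. If $v$ meets both, then $v$ and its pendant path form a tail rooted at $u_3$, and $x_3>\mu$.

Let $G^+$ be obtained by lengthening both pendant paths by three vertices. Applying (T1) to the two tails gives $E(G^+)\ge E(G)\ge E(Z)$.

Let $\sigma$ be the number of subdivided edges. For $v\in T$, let $m_v$ count the edges among $e_1,e_2$ at $v$. Let $\chi_v\in\{0,1\}$ indicate whether $v$ has a neighbour in $P$ in $G^+$. Put $c=\sum m_v\chi_v\le4$. In $G^+$, the vector $\hat r=r/\lambda$ has the following entries:

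* $-m_v-\eta\chi_v$ at $v\in T$;
* $-(1-\eta)$ at the last vertex of each pendant path;
* $\eta\,d_T(v)$ at every other $v\in P$.

Therefore
$$\begin{aligned}E(G^+)&=-4-2(1-\eta)^2-(2+2\sigma)\eta^2+\frac{\|\hat r\|^2}\rho+\frac{\hat r^{\mathsf T}A_J\hat r}{\rho^2}+O\Big(\frac{\|\hat r\|^2}{\rho^3}\Big),\\ \|\hat r\|^2&=\sum m_v^2+2c\eta+4\eta^2+2(1-\eta)^2+O(\sigma\eta^2),\\ \hat r^{\mathsf T}A_J\hat r&=m^{\mathsf T}A_Jm+O(\eta+\sigma\eta^2).\end{aligned}$$
For $Z$ we have $\sigma=0$, $\sum m_v^2=6$, $c=2$ and $\hat r^{\mathsf T}A_J\hat r=2-4\eta-4\eta^2$. Subtracting gives
$$0\le-(2+o(1))\sigma\eta^2+\frac{\sum m_v^2-6+2(c-2)\eta}\rho+\frac{\hat r^{\mathsf T}A_J\hat r-2+4\eta+4\eta^2}{\rho^2}+O(\rho^{-3}).\tag{18}$$

If $e_1$ and $e_2$ are disjoint, then $\sum m_v^2=4$. The right side is then at most $(4\eta-2)/\rho+O(\rho^{-2})$, which is negative by (17). So $e_1=vv_1$ and $e_2=vv_2$ for some $v$. Let $\iota\in\{0,1\}$ indicate whether $v_1v_2\in E(J)$. Then (18) implies
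$$0\le-(2+o(1))\sigma\eta^2+\frac{2(c-2)\eta}\rho-\frac{2(1-\iota)}{\rho^2}+O(\eta\rho^{-2}).\tag{19}$$

Suppose that $\sigma\ge1$. If $\iota=1$, then $v_1v_2$ has colour 3, so $\chi_{v_1}=\chi_{v_2}=0$ and $c\le2$. The right side of (19) is then negative. If $\iota=0$, it is at most $-2(\eta-1/\rho)^2+o(\eta^2)$, which is negative by (17). Hence $\sigma=0$.

Now (19) forces $c\ge2$, so either $v\in e_3$ or $e_3=v_1v_2$. In the second case $\hat r^{\mathsf T}A_J\hat r=-4\eta-4\eta^2$, and the right side of (18) is $-2\rho^{-2}+O(\rho^{-3})<0$. Thus $e_3=vv_3$, and $G$ is starred.

### 7.3 The lengths of the tails

In $G$ we now have $\|r\|=O(\lambda)$. Since $x|_J=h+\Gamma_Jr$,
$$x_z=h_z+r_z/\rho+O(\lambda\rho^{-2})\qquad(z\in V(J)).\tag{20}$$
As $r_v\le-2\lambda$ and $r_{v_3}\ge-\lambda$, we get $x_v<x_{v_3}$. The equation at a heaviest vertex of $J$ shows that all weights in $J$ are at most $\lambda$. Also $\lambda<x_3$ by (12). So
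$$x_v<x_{v_3}<x_3 .$$
Applying (T2) to the tails at $u_3$ and $v_3$ gives $l_1\ge l_2$. Applying it to the tails at $v$ and $v_3$ gives $l_2\ge l_1-1$. Hence $l_1,l_2$ are the lengths that occur in $Z$.

### 7.4 The core

It remains to identify $R=Q-v$ together with its terminal $v_3$. Put $y=\mathbf 1-x/\lambda$ on $V(R)$. A *remainder* is a core $S$ obtained from $R$ by zero or more of the deletions in Lemma 6. Its *load vector* is $\alpha=(\rho I-A_S)y|_S$.

For $S=R$, the eigenvalue equations show that $\alpha$ vanishes off the terminals. The loads at $v_1,v_2,v_3$ are $1,1,\eta'$, where $\eta'=1-x_z/\lambda$ and $z$ is the tail neighbour of $v_3$. By (17) and (20), $\eta'\sim\eta$, so
$$\frac3{2\rho}\le\eta'\le\frac12 .\tag{21}$$
When $t_1,t_2$ are deleted, the load at $t_3$ is unchanged, and $t_1',t_2'$ receive the loads $y_{t_1},y_{t_2}$. So every load vector is supported on the terminals.

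**Claim.** *Let $S$ be a remainder with $|S|\ge5$. Suppose its three loads are positive, and each is at least $1/\rho$ times the largest. Then $S$ has a terminal edge, and the terminal not on it has minimum load.*

*Proof.* Let $\widetilde S$ be any core on $V(S)$ with the same terminals. By Lemma 6, replacing $S$ with $\widetilde S$ in $G$ gives another model.

Keep the weights outside $S$ fixed and maximize the form over the weights on $S$. Extremality gives $\beta^{\mathsf T}\Gamma_{\widetilde S}\beta\le\beta^{\mathsf T}\Gamma_S\beta$, where
$$\beta=(\rho I-A_S)x|_S=\lambda\big((\rho I-A_S)\mathbf 1-\alpha\big).$$
Since $A_S\mathbf 1=A_{\widetilde S}\mathbf 1$, this reduces to
$$\alpha^{\mathsf T}\Gamma_{\widetilde S}\,\alpha\le\alpha^{\mathsf T}\Gamma_S\,\alpha .\tag{22}$$
In any core, the entries of $\Gamma$ at the terminals satisfy
$$\Gamma_{ii}=\rho^{-1}+2\rho^{-3}+O(\rho^{-4}),\qquad\Gamma_{ij}=A_{ij}\rho^{-2}+O(\rho^{-3})\quad(i\ne j),$$
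with absolute constants. Order the loads as $\alpha_1\ge\alpha_2\ge\alpha_3$.

Suppose $S$ has no terminal edge. Take for $\widetilde S$ a copy of the appropriate $R_k$ with terminal edge $t_1t_2$. The left side of (22) then exceeds the right by $2\alpha_1\alpha_2\rho^{-2}-O(\alpha_1\alpha_2\rho^{-3}+\alpha_1^2\rho^{-4})>0$, a contradiction.

So $S$ has a terminal edge $t_it_j$, say with $\alpha_i\ge\alpha_j$. Suppose the third terminal $t_k$ has $\alpha_k>\alpha_j$. Interchanging $t_j$ and $t_k$ increases the form in (22) by
$$(\alpha_k-\alpha_j)\big[2\alpha_i(\Gamma_{ij}-\Gamma_{ik})+(\alpha_j+\alpha_k)(\Gamma_{jj}-\Gamma_{kk})\big].$$
The bracket equals $(2+o(1))\alpha_i\rho^{-2}+O(\alpha_1\rho^{-4})>0$, again a contradiction. ∎

We iterate the Claim using an invariant that does not deteriorate with the number of steps. Let $\kappa=1+1/(2\rho)$. Call an ordering $(t_1,t_2,t_3)$ of the terminals *good* if $t_1t_2$ is an edge, $\alpha_1\ge\alpha_2\ge\alpha_3>0$, and
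$$\rho\alpha_3\ge\kappa\big(\alpha_1+\alpha_2/\rho+10\alpha_1/\rho^2\big).\tag{23}$$

Given a good ordering with $|S|\ge5$, delete $t_1,t_2$ and order the new terminals as $(t_3,t_1',t_2')$. Let $\alpha_1',\alpha_2',\alpha_3'$ be their loads, so that $\alpha_1'=\alpha_3$. Expanding $y|_S=\Gamma_S\alpha$ gives
$$0\le\rho\alpha_2'-\alpha_1-\frac{\alpha_2}\rho\le\frac{10\alpha_1}{\rho^2},\qquad0\le\rho\alpha_3'-\alpha_2-\frac{\alpha_1}\rho\le\frac{10\alpha_1}{\rho^2}.$$
This has three consequences.

* **(a)** $\alpha_1'\ge\kappa\alpha_2'$, by (23).
* **(b)** The new loads satisfy (23). Its left side is at least $\alpha_3+\alpha_1/\rho$, and its right side is at most $\alpha_3+\alpha_1/(2\rho)+O(\alpha_1\rho^{-2})$.
* **(c)** If $\alpha_1\ge\kappa\alpha_2$, then $\alpha_2'>\alpha_3'$. Indeed, $\rho(\alpha_2'-\alpha_3')\ge(\alpha_1-\alpha_2)(1-1/\rho)-10\alpha_1/\rho^2>0$.

By the Claim, a good ordering with $\alpha_1\ge\kappa\alpha_2$ is therefore followed by another good ordering with this property. (If the new remainder is a triangle, the required edge is automatic.)

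To start the induction, note that by (21) and the Claim, both $(v_1,v_2,v_3)$ and $(v_2,v_1,v_3)$ are good orderings for $R$. Apply (a) and (b) to both. They show that $v_3$ has strictly the largest load in $R-v_1-v_2$, and that the Claim applies to this remainder. After interchanging the names $v_1,v_2$ if necessary, $(v_3,v_1',v_2')$ is good and satisfies $\alpha_1'\ge\kappa\alpha_2'$.

Thus, starting from $(v_1,v_2,v_3)$, the core $R$ reduces to a triangle by repeating the step $(t_1,t_2,t_3)\mapsto(t_3,t_1',t_2')$. This step is the inverse of the recursion defining $R_k$. Hence $R\cong R_{\gamma-1}$, with $v_3$ the third vertex of the triple. Together with Section 7.3, this gives $G\cong Z$.

## 8. Proofs of the theorems

*Proof of Theorem 1.* Sections 5–7 prove the upper bound. For the lower bound, fix a small $\varepsilon>0$ and take $n=\lceil2\gamma+(6-\frac32\vartheta-\varepsilon)\sqrt{6\gamma}\,\rceil$. Lemmas 7 and 8 give
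$$\rho(Z)=\sqrt{6\gamma}+\tfrac{13}2-\vartheta-\tfrac23\varepsilon+o(1),\qquad\operatorname{spex}(n,\gamma)\ge\sqrt{6\gamma}+\tfrac{13}2-\vartheta-o(1).$$
So $Z$ is not extremal for large $\gamma$. ∎

*Proof of Theorem 2.* For bounded $\gamma$ we have $\Phi=\sqrt{2n}+O(1)$. The result then follows from the planar graph $K_{2,n-2}$ and the Ellingham–Zha bound.

Let $\gamma$ be large and put $n_1=\lceil2\gamma+7\sqrt{6\gamma}\,\rceil$. For $n\ge n_1$, use Theorem 1 and Lemma 7. For $n\le n_1$, we have $\Phi=\min\{n,\sqrt{6\gamma}\}+O(1)$ and
$$\min\{n,s\}-1\le\operatorname{spex}(n,\gamma)\le\min\{n,\operatorname{spex}(n_1,\gamma)\}.$$
Both $s$ and $\operatorname{spex}(n_1,\gamma)$ equal $\sqrt{6\gamma}+O(1)$. ∎

*Proof of Theorem 3.* We may assume that $n/(6\gamma)$ converges to some $\nu\in(0,\frac13)$. Lemma 8 gives the lower bound, and in particular $\operatorname{spex}(n,\gamma)\ge\sqrt{6\gamma}$. Proposition 9 then gives the upper bound.

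If $n\le(5/3-\varepsilon)\gamma$, then $\nu<5/18$, so $4\nu/(1-2\nu)<9\nu$. Suppose an extremal graph has two dominating vertices. By Proposition 9, $q-2$ is bounded below by a positive constant. Then (6) gives $\rho\le\sqrt{6\gamma}+\frac52+9\nu-c$ for some constant $c>0$. When $\vartheta=0$, this contradicts Lemma 8. ∎

## References

[1] M. N. Ellingham and X. Zha, The spectral radius of graphs on surfaces, *J. Combin. Theory Ser. B* 78 (2000), 45–56.

[2] Y. Hong, Upper bounds of the spectral radius of graphs in terms of genus, *J. Combin. Theory Ser. B* 74 (1998), 153–159.

[3] L. Liu, B. Ning and Y. Wang, A complete solution to the Boots–Royle/Cao–Vince conjecture, arXiv:2607.19268 (2026).

[4] G. L. Miller, An additivity theorem for the genus of a graph, *J. Combin. Theory Ser. B* 43 (1987), 25–47.

[5] B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.

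[6] G. Ringel, *Map Color Theorem*, Springer, 1974.

[7] M. Tait and J. Tobin, Three conjectures in extremal spectral graph theory, *J. Combin. Theory Ser. B* 126 (2017), 137–161.

[8] M. Zhai, L. Fang and H. Lin, Spectral extrema on closed surfaces of fixed Euler genus, arXiv:2601.16380 (2026).
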